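\documentclass[twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Cech}{\v{C}ech{} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Uncountably many tiling cohomology groups by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rust's theorem that minimal mixed substitution tiling spaces have uncountably many non-isomorphic first \Cech cohomology groups. The examples come from two substitutions of length five on two letters. The order in which the substitutions are applied can be read off from two cohomology classes by repeatedly testing for divisibility by $2$. A countable group contains only countably many pairs of elements, and so it can occur for only countably many orders. No cohomology group has to be calculated.
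\end{abstract}

\section*{Introduction}

A \emph{mixed substitution}, or \emph{$S$-adic}, tiling is built by applying substitutions from a fixed finite set in a prescribed order. G\"ahler and Maloney \cite{GahlerMaloney} showed that the \Cech cohomology of the resulting tiling space can depend on this order. Rust \cite[Theorem 1]{Rust} then proved that uncountably many isomorphism classes of first cohomology groups arise from minimal spaces of this kind. His examples use three substitutions on two letters, and he notes that any two of the three would do.

Rust's proof has three stages. The complexes of Barge and Diamond \cite{BargeDiamond} are extended to mixed systems, which gives an inverse limit model and an exact sequence. These are used to calculate the cohomology of a family of Chacon-type tilings. The resulting groups are then distinguished by cancelling a summand $\Z$ and applying a $3$-adic theorem of Goodearl and Rushing \cite{Goodearl}.

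We prove the same result, in the following explicit form, without any of these stages.

\begin{specialthm}\label{MainTheorem}
Let $F=\{\phi_1,\phi_2\}$, where
$$
\phi_1:\left\{\begin{array}{rcl} a&\mapsto&aaabb\\ b&\mapsto&abbbb\end{array}\right.,
\qquad
\phi_2:\left\{\begin{array}{rcl} a&\mapsto&aaaab\\ b&\mapsto&aabbb\end{array}\right..
$$
For every $s\in\{1,2\}^{\N}$, the mixed substitution tiling space $\Omega_{F,s}$ is non-empty and minimal. The groups $\check{H}^1(\Omega_{F,s})$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{specialthm}

The proof uses two cohomology classes: $\lambda_n$, which counts the supertiles of level $n$, and $\alpha_n$, which counts those of type $a$. They satisfy
$$\lambda_n=5\lambda_{n+1},\qquad \alpha_n=2\alpha_{n+1}+s_n\lambda_{n+1},$$
and no $\lambda_n$ is divisible by $2$. Thus $s_n=2$ exactly when $\alpha_n$ is divisible by $2$. Once $s_n$ is known, the relations can be solved for $\lambda_{n+1}$ and $\alpha_{n+1}$. The single pair $(\lambda_0,\alpha_0)$ therefore determines all of $s$, and the theorem follows by counting pairs.

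Several ingredients are borrowed. The idea of storing a sequence of digits in the off-diagonal entries of triangular matrices is taken from \cite{Goodearl,Rust}. The final count is a version of the classical observation that a subgroup of $\mathbb{Q}^d$ is isomorphic to only countably many others (see \cite{Thomas}). The description of cohomology by integer-valued functions modulo coboundaries is standard (see \cite{BoyleHandelman}). Our relations are instances of the tower relations used to calculate dimension groups in \cite{HermanPutnamSkau,DurandHostSkau,DurandPerrin}. That theory also yields uncountably many groups for Toeplitz flows when no finite set of substitutions is fixed \cite{Hoynes}.

The simplification offered here lies in the choice of substitutions, whose supertiles can be recognised at sight, and in the parity argument, which removes the need to identify the group. In particular, we use no inverse or direct limits, no general recognisability theorem and no $p$-adic numbers. The only results assumed are textbook properties of \Cech cohomology.

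Section \ref{Section:Background} fixes notation and recalls the cohomology of a suspension. In Section \ref{Section:Substitutions} we prove minimality and locate the supertiles. In Section \ref{Section:Uncountability} we derive the relations above and deduce Theorem \ref{MainTheorem}.

\section{Background}\label{Section:Background}

\subsection{Mixed Substitutions}

We use the definitions of \cite{Rust}, with $\N=\{0,1,2,\ldots\}$. A \emph{substitution} on a finite alphabet $\mathcal{A}$ sends each letter to a non-empty word, and acts on words by concatenation. Let $F=\{\phi_1,\ldots,\phi_k\}$ be a set of substitutions and let $s\in\{1,\ldots,k\}^{\N}$.

\begin{definition}
An \emph{$n$-block}, or supertile of level $n$, is a word $\phi_{s_0}\phi_{s_1}\cdots\phi_{s_{n-1}}(x)$ with $x\in\mathcal{A}$. The $0$-blocks are the letters. The \emph{discrete hull} $\Sigma_{F,s}$ consists of those $T\in\mathcal{A}^{\Z}$ all of whose finite subwords occur in blocks. It is closed and invariant under the shift $\sigma$, given by $(\sigma T)_i=T_{i+1}$. The \emph{tiling space} is its suspension
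$$\Omega_{F,s}=(\Sigma_{F,s}\times[0,1])\,/\,(T,1)\sim(\sigma T,0).$$
\end{definition}

A subshift or tiling space is \emph{minimal} if all of its orbits, under the shift or the translation flow respectively, are dense. The suspension of a minimal subshift is minimal.

\subsection{The Cohomology of a Suspension}

Cohomology is taken with integer coefficients. For a subshift $\Sigma$, let $C=C(\Sigma,\Z)$ be the group of continuous integer-valued functions. By compactness, each such function depends on only finitely many coordinates. The following lemma is well known, and we include its proof.

\begin{lem}\label{coinvariants}
Let $\Sigma$ be a non-empty minimal subshift with suspension $\Omega$. Then
$$\check{H}^1(\Omega)\cong C/\{h\circ\sigma-h\mid h\in C\},$$
and this group is countable and torsion-free.
\end{lem}

\begin{proof}
As $\Sigma$ is compact and totally disconnected, $\check{H}^0(\Sigma)=C$ and $\check{H}^1(\Sigma)=0$. Cover $\Omega$ by the closed sets $\Sigma\times[0,\frac12]$ and $\Sigma\times[\frac12,1]$. Each is homotopy equivalent to $\Sigma$, and they meet in two copies of $\Sigma$. The Mayer--Vietoris sequence, valid in \Cech cohomology for any two closed sets covering a compact Hausdorff space \cite{EilenbergSteenrod}, identifies $\check{H}^1(\Omega)$ with the cokernel of
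$$C^2\to C^2,\qquad (h,g)\mapsto(h-g,\;h\circ\sigma-g).$$
The map $(u,v)\mapsto v-u$ identifies this cokernel with the stated quotient.

The quotient is countable because $C$ is. Suppose that $mf=h\circ\sigma-h$ with $f,h\in C$ and $m\geq1$. Then $h \bmod m$ is continuous and shift-invariant, hence constant by minimality. Writing $h=c+mh'$ with $c\in\Z$ and $h'\in C$ gives $f=h'\circ\sigma-h'$, so there is no torsion.
\end{proof}

We identify the two groups and write $[f]$ for the class of $f\in C$. Note that $[f\circ\sigma^j]=[f]$ for all $j\in\Z$.

\section{Two Substitutions of Length Five}\label{Section:Substitutions}

\subsection{Blocks}

From now on $F$ is as in Theorem \ref{MainTheorem}, so that $\phi_k(x)=a^k\,xx\,b^{3-k}$ for $k\in\{1,2\}$ and $x\in\{a,b\}$. Fix $s\in\{1,2\}^{\N}$ and write $\Sigma=\Sigma_{F,s}$. The two $n$-blocks $A_n$ and $B_n$ have length $5^n$, and are given by $A_0=a$, $B_0=b$ and
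\begin{equation}\label{blocks}
A_{n+1}=A_n^{\,s_n+2}B_n^{\,3-s_n},\qquad B_{n+1}=A_n^{\,s_n}B_n^{\,5-s_n}.
\end{equation}
All four exponents are positive. We call the five $n$-blocks in each of these expressions its \emph{constituents}, and number them $0,\ldots,4$. The middle letter of $\phi_k(x)$ is $x$, so the middle letters of $A_n$ and $B_n$ are $a$ and $b$. In particular $A_n\neq B_n$.

\subsection{Properties of the Tiling Space}

\begin{prop}\label{minimal}
The subshift $\Sigma$ is non-empty, and each of its elements contains every block. Hence $\Sigma$ and $\Omega_{F,s}$ are minimal.
\end{prop}

\begin{proof}
The word $A_{n+1}$ begins with $A_nA_nA_n$. Placing each $A_n$ as the second of these three copies gives nested words which grow in both directions to an element of $\Sigma$.

Let $T\in\Sigma$. A subword of $T$ of length $2\cdot5^{n+1}$ lies in a block of level greater than $n+1$, which is a concatenation of $(n+1)$-blocks. The subword therefore contains a whole $(n+1)$-block, and so contains both $A_n$ and $B_n$. Thus $T$ contains every finite subword of every element of $\Sigma$, which means that its orbit is dense.
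\end{proof}

The next lemma says that $\{A_n,B_n\}$ is a comma-free code in the sense of \cite{GolombGordonWelch}.

\begin{lem}\label{aligned}
In a concatenation of $n$-blocks, the only occurrences of $n$-blocks are the terms of the concatenation.
\end{lem}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and consider an occurrence of an $(n+1)$-block in a concatenation $W$ of $(n+1)$-blocks. By hypothesis, it covers five consecutive terms of the decomposition of $W$ into $n$-blocks. By (\ref{blocks}), $B_n$ is never followed by $A_n$ among these five, whereas $B_n$ is followed by $A_n$ at every junction between the $(n+1)$-blocks of $W$. So the occurrence crosses no junction. As it has length $5^{n+1}$, it is one of the terms of $W$.
\end{proof}

\section{Uncountably Many Cohomology Groups}\label{Section:Uncountability}

\subsection{Classes which Count Blocks}

Write $H_s=\check{H}^1(\Omega_{F,s})$. For a word $w$, let $\chi_w\in C$ be the indicator function of the set of $T\in\Sigma$ in which $w$ occurs starting at position $0$. Define elements of $H_s$ by
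$$\alpha_n=[\chi_{A_n}],\qquad \beta_n=[\chi_{B_n}],\qquad \lambda_n=\alpha_n+\beta_n.$$
In particular, $\lambda_0$ is the class of the constant function $1$.

\begin{prop}\label{relations}
For all $n\geq0$,
\begin{equation}\label{recursion}
\lambda_n=5\lambda_{n+1},\qquad \alpha_n=2\alpha_{n+1}+s_n\lambda_{n+1}.
\end{equation}
\end{prop}

\begin{proof}
Let $T\in\Sigma$. Every finite subword of $T$ lies in a concatenation of $(n+1)$-blocks. By Lemma \ref{aligned} at levels $n$ and $n+1$, each occurrence of an $n$-block $U$ in $T$ is therefore a constituent of exactly one occurrence of an $(n+1)$-block. In other words,
$$\chi_U=\sum_{(V,j)}\chi_V\circ\sigma^{-j5^n},$$
where the sum runs over the pairs $(V,j)$ such that $V$ is an $(n+1)$-block whose $j$th constituent is $U$. Taking classes and using (\ref{blocks}), we obtain
$$\alpha_n=(s_n+2)\alpha_{n+1}+s_n\beta_{n+1},\qquad \beta_n=(3-s_n)\alpha_{n+1}+(5-s_n)\beta_{n+1}.$$
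The sum of these equations is the first relation in (\ref{recursion}), and the equation for $\alpha_n$ is the second.
\end{proof}

\begin{prop}\label{odd}
No $\lambda_n$ lies in $2H_s$.
\end{prop}

\begin{proof}
Since $\lambda_0=5^n\lambda_n$, it is enough to consider $\lambda_0$. Suppose that
$$1=2f+h\circ\sigma-h$$
with $f,h\in C$. Choose $m$ so large that $h$ depends only on the coordinates in $[-r,r]$, where $2r+1=5^m$. By Proposition \ref{minimal}, some $T\in\Sigma$ has $A_{m+1}$, and hence $A_mA_m$, starting at position $-r$. Then $h(\sigma^{5^m}T)=h(T)$. Summing the displayed equation over $T,\sigma T,\ldots,\sigma^{5^m-1}T$ shows that $5^m$ is even, a contradiction.
\end{proof}

\subsection{Recovering the Sequence of Substitutions}

\begin{thm}\label{countable}
For any abelian group $G$, there are at most countably many $s\in\{1,2\}^{\N}$ with $H_s\cong G$.
\end{thm}

\begin{proof}
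By Lemma \ref{coinvariants}, we may assume that $G$ is countable and torsion-free. For each $s$ with $H_s\cong G$, choose an isomorphism and use it to regard the classes $\lambda_n$ and $\alpha_n$ as elements of $G$. It suffices to show that the pair $(\lambda_0,\alpha_0)$ determines $s$, because $G\times G$ is countable.

Suppose that $(\lambda_n,\alpha_n)$ is known. Since $\lambda_{n+1}\notin2G$ by Proposition \ref{odd}, the second relation in (\ref{recursion}) gives
$$s_n=\begin{cases}2&\text{if }\alpha_n\in2G,\\ 1&\text{if }\alpha_n\notin2G.\end{cases}$$
As $G$ is torsion-free, the equations $5\lambda_{n+1}=\lambda_n$ and $2\alpha_{n+1}=\alpha_n-s_n\lambda_{n+1}$ then determine $(\lambda_{n+1},\alpha_{n+1})$. By induction, $(\lambda_0,\alpha_0)$ determines every $s_n$.
\end{proof}

\begin{cor}[Theorem \ref{MainTheorem}]
The tiling spaces $\Omega_{F,s}$, $s\in\{1,2\}^{\N}$, are non-empty and minimal, and their first \Cech cohomology groups fall into $2^{\aleph_0}$ isomorphism classes.
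\end{cor}

\begin{proof}
The first assertion is Proposition \ref{minimal}. By Theorem \ref{countable}, the relation $H_s\cong H_{s'}$ partitions the $2^{\aleph_0}$ sequences into countable sets, so there are $2^{\aleph_0}$ such sets.
\end{proof}

The consequences drawn in \cite{Rust} follow as well. The spaces $\Omega_{F,s}$ have uncountably many homotopy types. Moreover, by Theorem \ref{countable}, any countable list of groups accounts for only countably many $s$. So for all but countably many $s$, the group $H_s$ is not a direct sum of a finitely generated group and finitely many groups of the form $\Z[1/n]$.

\begin{thebibliography}{99}

\bibitem{BargeDiamond}
M.~Barge and B.~Diamond, Cohomology in one-dimensional substitution tiling spaces, \emph{Proc. Amer. Math. Soc.} 136 (2008), 2183--2191.

\bibitem{BoyleHandelman}
M.~Boyle and D.~Handelman, Orbit equivalence, flow equivalence and ordered cohomology, \emph{Israel J. Math.} 95 (1996), 169--210.

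\bibitem{DurandHostSkau}
F.~Durand, B.~Host and C.~Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

\bibitem{DurandPerrin}
F.~Durand and D.~Perrin, \emph{Dimension Groups and Dynamical Systems}, Cambridge University Press, 2022.

\bibitem{EilenbergSteenrod}
S.~Eilenberg and N.~Steenrod, \emph{Foundations of Algebraic Topology}, Princeton University Press, 1952.

\bibitem{GahlerMaloney}
F.~G\"ahler and G.~R.~Maloney, Cohomology of one-dimensional mixed substitution tiling spaces, \emph{Topology Appl.} 160 (2013), 703--719.

\bibitem{GolombGordonWelch}
S.~W.~Golomb, B.~Gordon and L.~R.~Welch, Comma-free codes, \emph{Canad. J. Math.} 10 (1958), 202--209.

\bibitem{Goodearl}
K.~R.~Goodearl and T.~B.~Rushing, Direct limit groups and the Keesling--Marde\v{s}i\'c shape fibration, \emph{Pacific J. Math.} 86 (1980), 471--476.

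\bibitem{HermanPutnamSkau}
R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, Ordered Bratteli diagrams, dimension groups and topological dynamics, \emph{Internat. J. Math.} 3 (1992), 827--864.

\bibitem{Hoynes}
S.-M.~H{\o}ynes, Toeplitz flows and their ordered K-theory, arXiv:1404.4771.

\bibitem{Rust}
D.~Rust, An uncountable set of tiling spaces with distinct cohomology, \emph{Topology Appl.} 205 (2016), 58--81; arXiv:1411.4991.

\bibitem{Thomas}
S.~Thomas, The classification problem for torsion-free abelian groups of finite rank, \emph{J. Amer. Math. Soc.} 16 (2003), 233--258.

\end{thebibliography}

\end{document}
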